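\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\bK}{\overline{\mathcal K}}
\newcommand{\bV}{\overline{\mathcal{VC}}}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The structure of the virtual knot concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K12, Secondary: 57N70, 20E06}
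\keywords{Virtual knots, concordance, long virtual knots, knotoids, flat virtual knots, graph products}

\begin{abstract}
We show that the concordance group of long virtual knots is isomorphic to $\cC\times((\cK/\cC)*G)$, where $\cC$ is the classical knot concordance group, $\cK$ is the concordance group of knotoids in the sphere, and $G$ is a graph product of infinitely many cyclic groups, each infinite or of order two. In particular, the classical concordance group is the center and is a direct factor. The proof rests on a concordance analogue of Kuperberg's theorem: a virtual concordance class has only one representative of least genus, up to diffeomorphism of the surface and ordinary concordance in the thickened surface. As a further application we show that the concordance group of long flat virtual knots is free.
\end{abstract}
\maketitle

\section*{Introduction}

Concordance classes of long virtual knots form a group $\VC$, which contains the classical knot concordance group $\cC$. In Theorem \ref{structure} we prove that
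$$\VC\;\cong\;\cC\times\big((\cK/\cC)*G\big).$$
Here $\cK$ is the concordance group of knotoids in $S^2$, which can be defined without any virtual crossings, and $G$ is a graph product of copies of $\ZZ$ and $\ZZ/2$. The generators of $G$ are the concordance classes that are prime with respect to genus, suitably normalized. The only relations they can satisfy are that two of them commute or that one has order two.

The closing remarks of Boden, Dies, Gaudreau, Gerlings, Harper and Nicas \cite{BDGGHN} raise the problem of understanding sliceness in the virtual category, and they point to long virtual knots as a subject for further study. The notion of concordance that has become standard is due to Carter, Kamada and Saito \cite{CKS}, Turaev \cite{T-cob} and Kauffman \cite{K-cob}. Many obstructions are now available \cite{BCG}, and the virtual Alexander polynomial of \cite{BDGGHN} is one of them, by a theorem of Boden and Chrisman \cite{BC}. Much less is known about the group itself. Turaev \cite{T-cob} asked whether $\cC\to\VC$ is injective and whether $\VC$ is abelian. Boden and Nagel \cite{BN} proved injectivity, and Chrisman \cite{C-Milnor} used Milnor invariants to prove that $\VC$ is not abelian. To our knowledge these are the strongest earlier results on its structure. For the monoid of long virtual knots up to isotopy, prime decompositions were studied in \cite{C-prime}.

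The difficulty is that a virtual concordance lies in $W\times I$ for an arbitrary $3$-manifold $W$. For virtual isotopy, the corresponding difficulty is removed by Kuperberg's theorem \cite{Kuperberg} that the representative of least genus is unique. Theorem \ref{closed-unique} is the analogue for concordance: if two concordant knots have the least genus in their concordance class, then $W$ can be replaced by a product. The case of genus zero is the theorem of Boden and Nagel. It follows that every diffeomorphism invariant of concordance classes of knots in thickened surfaces gives an invariant of virtual concordance. Theorem \ref{long-unique} is the version for long knots.

In Section \ref{section-4}, we construct a canonical retraction $\VC\to\cC$, so that every classical concordance homomorphism extends to long virtual knots. In Section \ref{section-5}, we prove the structure theorem. In Section \ref{section-6}, we show that positive diagrams have least genus in their concordance classes, and we deduce that $\cC$ is the center of $\VC$, that $\VC$ contains free groups of infinite rank, and that torsion is severely restricted, see Corollary \ref{consequences}. In Section \ref{section-7}, we determine Turaev's cobordism group of open virtual strings \cite{T-strings} completely: it is free of countably infinite rank.

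Our method is to lift a slice disk to covering spaces of $W$. Boden and Nagel \cite{BN} did this with the universal cover, and we use the covers determined by pieces of $\partial W$. On diagrams, these lifts are instances of Turaev's coverings \cite{T-cob} and Manturov's parity projections \cite{Manturov}. The uniqueness theorem is similar in spirit to Bonahon's work on cobordism of surface automorphisms \cite{Bonahon}.

We work in the smooth category. The proofs apply without change to locally flat concordance.

\section{A brief introduction to virtual concordance} \label{section-1}

In this section we recall the definition of $\VC$ and introduce a length function on it.

All surfaces and $3$-manifolds are oriented, homology has rational coefficients, and $I=[0,1]$. The \emph{genus} $g(S)$ of a surface, which may be noncompact or disconnected, is half the rank of the intersection form on $H_1(S)$. If $S$ contains subsurfaces with disjoint interiors, then the sum of their genera is at most $g(S)$.

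A virtual knot \cite{K-vkt} is a stable equivalence class of oriented knots $K\subset\Si\times I$, with $\Si$ closed and connected \cite{CKS}. Knots $K\subset\Si\times I$ and $K'\subset\Si'\times I$ are \emph{concordant} if there are a compact connected $3$-manifold $W$ with $\partial W=\Si\sqcup-\Si'$ and a properly embedded oriented annulus in $W\times I$ with boundary $K\sqcup-K'$. The knot $K$ is \emph{slice} if it bounds a properly embedded disk in $W\times I$ for some such $W$ with $\partial W=\Si$. Stably equivalent knots are concordant, so both notions can be tested on any representatives of the virtual knots.

A long virtual knot is a Gauss diagram on an oriented line, up to Reidemeister moves. We use the following facts from \cite{T-cob, BN}.
\begin{itemize}
\item Concordance classes of long virtual knots form a group $\VC$ under concatenation. The inverse is obtained by reflecting the plane of the diagram and reversing the knot.
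\item A long virtual knot is trivial in $\VC$ if and only if its closure is slice.
\item The classical concordance group $\cC$ embeds in $\VC$.
\end{itemize}
The subgroup $\cC$ is central, because a small classical knot can be slid along any diagram.

\begin{definition}
A \emph{model} $(F,D)$ consists of a compact connected surface $F$ with two boundary circles $\partial_0F$ and $\partial_1F$, and a knot diagram $D$ of an arc running from $\partial_0F$ to $\partial_1F$. The Gauss diagram of $D$ determines an element of $\VC$, which we also denote by $D$. The \emph{concordance genus} $|x|$ of $x\in\VC$ is the least genus of a model for $x$, and models of this genus are called \emph{minimal}.
\end{definition}

A diagram of an arc on any surface $S$ has a model of genus at most $g(S)$. To obtain one, cap off a regular neighborhood of the diagram with disks and remove small disks at the two endpoints.

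The product of models $(F,D)$ and $(F',D')$ is formed by gluing $\partial_1F$ to $\partial_0F'$. The inverse of $(F,D)$ is formed by reversing the orientations of both $F$ and $D$. Hence
$$|xy|\le|x|+|y|\quad\text{and}\quad|x^{-1}|=|x|.$$
We write $x\circ y$ for $xy$ when $|xy|=|x|+|y|$. In that case the product of minimal models for $x$ and $y$ is minimal.

The elements of genus zero form a subgroup $\cK$ containing $\cC$, and multiplication by $\cK$ on either side preserves the genus. Models of genus zero are the same as Turaev's knotoid diagrams in $S^2$ \cite{T-knotoids}.

\section{Lifting diagrams to covering spaces} \label{section-2}

In this section, we show how one relation in $\VC$ produces many others, and we bound the genera of the surfaces that appear.

Let $(F,D)$ be a model. Moving along the arc identifies the fundamental groups of $F$ based at its various points, and we denote this group by $\pi_1F$. The two boundary circles generate cyclic subgroups $Z_0$ and $Z_1$, and $Z_0\cap Z_1=1$ if $g(F)>0$. Each crossing $c$ determines an element $\ga_c\in\pi_1F$, the loop that follows the arc from the over-crossing to the under-crossing.

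For a subgroup $H\le\pi_1F$, let $F^H$ be the corresponding based cover and let $D^H$ be the based lift of $D$. The crossings of $D^H$ are the crossings $c$ of $D$ with $\ga_c\in H$. We have
\begin{equation}\label{lifts}
|D^H|\le g(F^H),\qquad D^H\in\cK\ \text{ if $H$ is cyclic},\qquad D^{1}\in\cC.
\end{equation}
The last statement concerns the trivial subgroup, and it holds because the lift lies in a disk with its endpoints on the boundary. Given a homomorphism $\pi_1F\to\Pi$ and a subgroup $H\le\Pi$, we use the same notation for the lifts determined by the preimage of $H$.

Suppose that $(F_1,D_1),\ldots,(F_n,D_n)$ are models with $D_1\cdots D_n=1$, where $n\ge2$. Gluing them in a cycle gives a closed surface $\Si$ and a slice knot in $\Si\times I$. We call a $3$-manifold $W$ with $\partial W=\Si$, together with a slice disk in $W\times I$, a \emph{filling} of the relation. Since the knot is null-homotopic in $W$, moving along it consistently identifies the fundamental groups of $W$ based at its points. Denote this group by $\Pi$, and let $P_i\le\Pi$ be the image of $\pi_1F_i$.

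For $H\le\Pi$, let $W^H$ be the corresponding cover. The surfaces $F_i^H$ lie in $\partial W^H$ and have disjoint interiors, and the image of $\pi_1F_i^H$ in $\pi_1W^H=H$ is $H\cap P_i$.

We will use repeatedly that for any $3$-manifold $N$, the intersection form of $\partial N$ vanishes on the kernel of $H_1(\partial N)\to H_1(N)$.

\begin{lemma}\label{lifting}
Let $W$ be a filling of $D_1\cdots D_n=1$.
\begin{itemize}
\item[(i)] For every $H\le\Pi$, we have $D_1^H\cdots D_n^H=1$.
\item[(ii)] Each boundary circle of $F_i$ is nonzero in $H_1(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
The slice disk lifts to an embedded disk in $W^H\times I$, whose boundary is the closure of $D_1^H\cdots D_n^H$. Replace $W^H$ by a compact connected neighborhood of the projection of this disk, and fill the boundary components that miss the knot with handlebodies. This proves (i). For (ii), note that the circle meets the knot once and that the knot is zero in $H_1(W)$.
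\end{proof}

\begin{lemma}\label{genus}
Let $N$ be a $3$-manifold, and let $F,E\subset\partial N$ be surfaces with disjoint interiors. If $H_1(F)\to H_1(N)$ is onto, then $g(E)\le g(F)$.
\end{lemma}

\begin{proof}
Choose a linear map $\phi\colon H_1(E)\to H_1(F)$ such that $\xi-\phi\xi$ vanishes in $H_1(N)$ for all $\xi$. Then
$$0=(\xi-\phi\xi)\cdot(\eta-\phi\eta)=\xi\cdot\eta+\phi\xi\cdot\phi\eta.$$
Thus, up to sign, the intersection form of $E$ is pulled back from that of $F$.
\end{proof}

To analyze the case of equality, we need two results from $3$-manifold topology. A third will be used in the next section.
\begin{itemize}
\item[{\bf M1:}] If $N$ is a connected $3$-manifold with finitely generated fundamental group and $S\subset\partial N$ is a compact surface, then there is a compact connected $3$-dimensional submanifold $N_0$ with $N_0\cap\partial N=S$ such that $\pi_1N_0\to\pi_1N$ is an isomorphism \cite{McCullough}.
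\item[{\bf M2:}] Let $N_0$ be a compact connected $3$-manifold and let $F\subset\partial N_0$ be a compact connected surface other than a disk or sphere. If $\pi_1F\to\pi_1N_0$ is an isomorphism, then capping the boundary spheres of $N_0$ with balls gives $F\times[0,1]$, with $F=F\times\{0\}$. This is \cite[Theorem 10.2]{Hempel} combined with the Poincar\'e conjecture.
\item[{\bf M3:}] Every compact subset of the interior of the universal cover of a compact $3$-manifold has a neighborhood that embeds in $S^3$. This follows from the prime decomposition and geometrization, see \cite{BN}.
\end{itemize}

\begin{lemma}\label{equality}
Let $N$ be a connected $3$-manifold, and let $F,E\subset\partial N$ be connected surfaces with disjoint interiors. Assume that $F$ is compact, and that either it is closed of positive genus, or it has two boundary circles, which lie in $E$ and are nonzero in $H_1(N)$. If $\pi_1F\to\pi_1N$ is onto and $g(E)\ge g(F)$, then $\pi_1F\to\pi_1N$ is an isomorphism and $\pi_1E\to\pi_1N$ is onto.
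\end{lemma}

\begin{proof}
Put $g=g(F)$, so that $g(E)=g$ by Lemma \ref{genus}. If $\pi_1F\to\pi_1N$ is not injective, the loop theorem gives an essential simple closed curve $d\subset F$ bounding a properly embedded disk $\Delta\subset N$.

Suppose that $d$ does not separate $F$. With $\phi$ as above, we have $d\cdot\phi\xi=-d\cdot(\xi-\phi\xi)=0$ for all $\xi\in H_1(E)$. The intersection form has rank $2g-2$ on $d^\perp\subset H_1(F)$, so $g(E)<g$, a contradiction.

Suppose that $d$ separates $F$. Then $\Delta$ separates $N$, because every loop in $N$ is homotopic into $F$ and so has zero intersection number with $\Delta$. Let $N'$ be the side containing $E$, and let $F'=F\cap N'$. Then $\partial F\subset F'$, so the other side of the essential curve $d$ has positive genus, and $g(F')<g$. Since $H_1(N)$ is the direct sum of the homology groups of the two sides, $H_1(F')\to H_1(N')$ is onto. Lemma \ref{genus} again gives $g(E)<g$. Hence $\pi_1F\to\pi_1N$ is an isomorphism.

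Choose a compact connected subsurface $E_0\subset E$ of genus $g$ containing $\partial F$, and apply {\bf M1} with $S=F\cup E_0$. By {\bf M2}, $E_0$ lies in
$$F^*=(\partial F\times[0,1])\cup(F\times\{1\}).$$
It contains $\partial F^*$ and has the same genus as $F^*$, so its complement in $F^*$ is a union of disks. Therefore $\pi_1E_0$ maps onto $\pi_1F^*\cong\pi_1N$.
\end{proof}

\section{Uniqueness of minimal representatives} \label{section-3}

In this section, we prove the concordance analogue of Kuperberg's theorem, first for long knots and then for closed ones.

\begin{theorem}\label{long-unique}
Let $(F,D)$ and $(F',D')$ be minimal models of the same element of $\VC$. Then $F'$ can be identified with $F$ by an orientation-preserving diffeomorphism, in such a way that $D$ and $D'$ are concordant relative to their endpoints in $(F\times[0,1])\times I$. In particular, $D$ and $D'$ are homotopic relative to their endpoints, and $D^H=(D')^H$ in $\VC$ for every $H\le\pi_1F$.
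\end{theorem}

\begin{proof}
Let $W$ be a filling of $D(D')^{-1}=1$, let $P,P'\le\Pi$ be the images of $\pi_1F$ and $\pi_1F'$, and put $N=W^P$. The surface $F$ lifts diffeomorphically to $\partial N$, and $\pi_1F\to\pi_1N$ is onto. The lifted knot passes between $F$ and $E=(F')^P$ at both ends of $D$, so $E$ contains both boundary circles of $F$. They are nonzero in $H_1(N)$ by Lemma \ref{lifting}(ii). By Lemma \ref{lifting}(i) we have $(D')^P=D$ in $\VC$, and so $g(E)\ge|D|=g(F)$.

Lemma \ref{equality} now shows that $\pi_1F\cong P$ and that $P\cap P'=P$. By symmetry $P=P'$. Thus $F'$ also lifts diffeomorphically, and $S=F\cup F'$ is a closed surface in $\partial N$.

Apply {\bf M1} to $S$. By {\bf M2}, the resulting $N_0$ is $F\times[0,1]$ with the interiors of finitely many balls $B_j$ removed, and $S=\partial(F\times[0,1])$. Since $\pi_1N_0\cong\pi_1N$, van Kampen's theorem shows that each sphere $\partial B_j$ cuts off from $N$ a simply connected manifold $V_j$.

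Lift the slice disk to $N\times I$. Choose a compact connected $3$-dimensional submanifold $V_j'\subset V_j\smallsetminus\partial N$ containing neighborhoods in $V_j$ of $\partial B_j$ and of the projection of the disk. Since $V_j$ lifts to the universal cover of $W$, {\bf M3} embeds $V_j'$ in $S^3$. By the Schoenflies theorem, $V_j'$ therefore embeds in $B_j$ by a map that is the identity on $\partial B_j$. We obtain an embedding of $N_0\cup\bigcup_jV_j'$ in $F\times[0,1]$. Its product with the identity of $I$ carries the slice disk to the required concordance, where $F'$ is identified with $F$ using the product structure.

The last assertion is Lemma \ref{lifting}(i) for the filling $F\times[0,1]$.
\end{proof}

\begin{theorem}\label{closed-unique}
Let $K\subset\Si\times I$ and $K'\subset\Si'\times I$ be concordant, and suppose that $\Si$ and $\Si'$ have the least genus among all representatives of the concordance class. Then $\Si'$ can be identified with $\Si$ by an orientation-preserving diffeomorphism, in such a way that $K$ and $K'$ are concordant in $(\Si\times[0,1])\times I$.
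\end{theorem}

\begin{proof}
In genus zero this is proved in \cite{BN}, so assume that the genus is positive. Take a concordance in $W\times I$, and use a spanning arc of the annulus to define the images $P,P'\le\pi_1W$ of $\pi_1\Si$ and $\pi_1\Si'$. The fundamental group of the annulus maps into $P$, so the annulus lifts to $W^P\times I$. One end of the lift is $K$, on a diffeomorphic copy of $\Si$, and the other lies on the cover $(\Si')^P$.

Passing to a compact submanifold as in Lemma \ref{lifting}, we see that the two ends are concordant. Thus $g((\Si')^P)\ge g(\Si)$ by minimality. Lemma \ref{equality} gives $\pi_1\Si\cong P\le P'$, and by symmetry $P=P'$. The proof is completed as before, with $S=\Si\sqcup\Si'$ and with the annulus in place of the disk.
\end{proof}

\begin{remark}
Models of genus zero are always minimal. By Theorem \ref{long-unique}, $\cK$ is therefore the group of arcs running across a thickened annulus, modulo ordinary concordance and twisting of the annulus. This is why we call it the concordance group of knotoids in the sphere.
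\end{remark}

\section{Primes and the classical part} \label{section-4}

In this section, we describe how cancellation occurs in $\VC$ and use this to split off $\cC$. We then normalize the primes.

\begin{definition}
An element $a\in\VC$ is \emph{prime} if $|a|>0$ and $a$ cannot be written as $y\circ z$ with $|y|>0$ and $|z|>0$.
\end{definition}

Primality is preserved by inversion and by multiplication by $\cK$ on either side. By induction on the genus, every element of positive genus has the form $a_1\circ\cdots\circ a_n$ with each $a_i$ prime.

\begin{proposition}\label{cancel}
If $a$ is prime and $x\in\VC$, then either $ax=a\circ x$ or $x=a^{-1}\circ(ax)$.
\end{proposition}

\begin{proof}
Let $(F_i,D_i)$, for $i=1,2,3$, be minimal models of $a$, $x$ and $(ax)^{-1}$, and choose a filling of $D_1D_2D_3=1$. Put $g_i=g(F_i)$ and $g_{ij}=g(F_j^{P_i})$.

The surfaces $F_j^{P_i}$ and $F_i^{P_j}$ both lie in the boundary of $W^{P_i\cap P_j}$, and each carries its fundamental group. Lemma \ref{genus}, applied in both directions, gives $g_{ij}=g_{ji}$.

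By Lemma \ref{lifting} we have $a^{-1}=D_2^{P_1}D_3^{P_1}$. Using \eqref{lifts}, and then Lemma \ref{genus} in $W^{P_1}$, we find that
$$g_1\le|D_2^{P_1}|+|D_3^{P_1}|\le g_{12}+g_{13}\le g_1.$$
So equality holds throughout, and since $a^{-1}$ is prime, either $g_{12}=0$ or $g_{13}=0$. The same inequalities for the other two indices give $g_2=g_{12}+g_{23}$ and $g_3=g_{13}+g_{23}$. If $g_{12}=0$ then $g_3=g_1+g_2$, and if $g_{13}=0$ then $g_2=g_1+g_3$. These are the two alternatives.
\end{proof}

For $x\in\VC$, choose a minimal model $(F,D)$ and let $\ka(x)=D^1\in\cC$ be its lift to the universal cover. By Theorem \ref{long-unique}, this does not depend on the choice.

\begin{theorem}\label{retraction}
The map $\ka\colon\VC\to\cC$ is a homomorphism that restricts to the identity on $\cC$. Consequently $\VC\cong\cC\times(\VC/\cC)$.
\end{theorem}

\begin{proof}
A classical knot has a model of genus zero in which every $\ga_c$ is trivial, so $\ka$ is the identity on $\cC$. Inverting and gluing minimal models shows that $\ka(x^{-1})=\ka(x)^{-1}$ and $\ka(x\circ y)=\ka(x)\ka(y)$. Hence $\ka(ax)=\ka(a)\ka(x)$ if $a\in\cK$, and by Proposition \ref{cancel} the same is true if $a$ is prime. These elements generate $\VC$, so $\ka$ is a homomorphism. The splitting follows because $\cC$ is central.
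\end{proof}

Put $\bV=\VC/\cC$ and $\bK=\cK/\cC$. The genus, the notation $x\circ y$ and the notion of a prime all descend to $\bV$. For an element $x$ of positive genus with minimal model $(F,D)$, define
$$\la(x)=D^{Z_0}\in\bK\quad\text{and}\quad\rho(x)=D^{Z_1}\in\bK.$$
These are again independent of the model by Theorem \ref{long-unique}.

\begin{lemma}\label{ends}
If $|x|>0$ and $k\in\cK$, then the following equations hold in $\bK$:
$$\la(kx\circ y)=k\la(x),\qquad\rho(y\circ xk)=\rho(x)k,\qquad\la(x^{-1})=\rho(x)^{-1}.$$
\end{lemma}

\begin{proof}
Glue minimal models for $k$, $x$ and $y$. The subgroup $Z_0$ of the result is the whole fundamental group of the first piece. It meets the fundamental group of the third piece trivially, because the second piece has positive genus. So the three arcs lift to $k$, $\la(x)$ and a classical knot. The second equation is proved in the same way, and the third is immediate from the definitions.
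\end{proof}

In particular, $\la$ and $\rho$ are defined on the elements of positive genus in $\bV$.

\begin{definition}
A prime $a\in\bV$ is \emph{normalized} if $\la(a)=\rho(a)=1$.
\end{definition}

By Lemma \ref{ends}, the inverse of a normalized prime is normalized, and every prime of $\bV$ can be written uniquely as $kak'$ with $a$ normalized and $k,k'\in\bK$.

\section{The structure of the concordance group} \label{section-5}

In this section, we compare two prime factorizations of the same element and derive a presentation of $\bV$. The following result plays the role of Levi's lemma in the theory of partially commutative monoids.

\begin{lemma}\label{exchange}
Suppose that $a\circ u=b\circ v$ in $\bV$, where $a$ and $b$ are normalized primes. Then either $a=b$, or else $ab=ba$ and there is an element $w$ with $u=b\circ w$ and $v=a\circ w$.
\end{lemma}

\begin{proof}
Note that $a\in b\bK$ implies $a=b$, by the normalization. If $|u|=0$, then $b\circ v$ is prime, so $|v|=0$ and $a=b$. We may therefore assume that $|u|>0$, and likewise that $|v|>0$.

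Choose minimal models $(F_y,D_y)$ for $y=a,u,b,v$. After tying a classical knot in $D_v$, we have $D_aD_u=D_bD_v$ in $\VC$. By Theorem \ref{long-unique}, we can regard these two diagrams as lying on one surface
$$F=F_a\cup_dF_u=F_b\cup_{d'}F_v,$$
where they are homotopic relative to their endpoints. Let $P_y\le\pi_1F$ be the fundamental group of $F_y$, based along its diagram. For $H\le\pi_1F$, write $y^H$ for the class of $D_y^H$ in $\bV$. It depends only on $H\cap P_y$. By \eqref{lifts}, it lies in $\bK$ when $H\cap P_y$ is cyclic, and it equals $1$ when $H\cap P_y$ is trivial. Theorem \ref{long-unique} gives
\begin{equation}\label{master}
a^Hu^H=b^Hv^H\qquad\text{for all }H\le\pi_1F.
\end{equation}
We name the pairwise intersections as follows:
\begin{align*}
Z&=P_a\cap P_u,&E&=P_a\cap P_b,&A&=P_a\cap P_v,\\
Z'&=P_b\cap P_v,&Q&=P_u\cap P_v,&B&=P_u\cap P_b.
\end{align*}
The groups $Z$ and $Z'$ are generated by $d$ and $d'$. Thus $a^Z=\rho(a)=1$, $b^{Z'}=\rho(b)=1$ and $u^Z=\la(u)$.

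The cover $F^{P_a}$ has genus $|a|$, and it contains $F_b^{P_a}$ and $F_v^{P_a}$ with disjoint interiors. This and the three similar observations give
\begin{equation}\label{additive}
\begin{aligned}
|b^E|+|v^A|&\le|a|,&\qquad|a^E|+|u^B|&\le|b|,\\
|b^B|+|v^Q|&\le|u|,&|a^A|+|u^Q|&\le|v|.
\end{aligned}
\end{equation}

Give $F$ a hyperbolic metric with geodesic boundary. Moving the two decompositions by separate isotopies fixing $\partial F$, we may assume that $d$ and $d'$ are geodesics. Lift both diagrams to the universal cover so that they have the same endpoints. The lift of $D_y$ lies in a closed convex region $R_y$ covering $F_y$, and $R_y$ contains the axis of every nontrivial element of $P_y$. The regions $R_a$ and $R_u$ meet along the axis $\ell$ of $Z$, and $R_b$ and $R_v$ meet along the axis $\ell'$ of $Z'$. Each of $\ell$ and $\ell'$ separates the initial point from the terminal point.

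\smallskip\noindent
{\it The lines $\ell$ and $\ell'$ do not cross.}
By symmetry, we may assume that the initial side of $\ell'$ is contained in the initial side of $\ell$. Then $R_b\cap R_u\subset\ell$, so $B$ is cyclic. Taking $H=P_b$ in \eqref{master} gives $a^Eu^B=b\,v^{Z'}$, and so $a^E\in b\bK$. Since $E\cap P_u\le Z$ and $E\cap P_v\le Z'$, taking $H=E$ gives $b^E\in a^E\bK=b\bK$. In particular $|b^E|>0$. Taking $H=P_a$ gives $a\,u^Z=b^Ev^A$. The left side is prime, so \eqref{additive} forces $|v^A|=0$. Hence $a\in b\bK$, and $a=b$.

\smallskip\noindent
{\it The lines $\ell$ and $\ell'$ cross.}
Now $\ell$ is contained in neither $R_b$ nor $R_v$, and $\ell'$ is contained in neither $R_a$ nor $R_u$. Therefore any three of the groups $P_a,P_u,P_b,P_v$ have trivial intersection. Taking $H=Z$ and $H=Z'$ in \eqref{master} gives $u^Z=1$ and $v^{Z'}=1$. Taking $H=E,A,B,Q$ shows that we may define
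$$e=a^E=b^E,\qquad\alpha=a^A=v^A,\qquad\beta=u^B=b^B,\qquad w=u^Q=v^Q.$$
Finally, taking $H=P_a,P_b,P_u,P_v$ and using \eqref{additive}, we obtain
$$a=e\circ\alpha,\qquad b=e\circ\beta,\qquad u=\beta\circ w,\qquad v=\alpha\circ w.$$

If $|e|>0$, then $\alpha,\beta\in\bK$ by primality, and so $a=b$. Otherwise $e\in\bK$, and Lemma \ref{ends} gives
$$1=u^Z=\la(u)=\la(e^{-1}b\circ w)=e^{-1}.$$
Thus $\alpha=a$ and $\beta=b$. The equation $au=bv$ now reads $abw=baw$, which completes the proof.
\end{proof}

Recall that the \emph{graph product} of groups indexed by the vertices of a graph is the quotient of their free product in which the groups at adjacent vertices commute \cite{Green}.

\begin{definition}
Let $\Gamma$ be the graph with one vertex for each set $\{a,a^{-1}\}$, where $a\in\bV$ is a normalized prime. Two distinct vertices are adjacent if their primes commute. Attach to the vertex $\{a,a^{-1}\}$ a cyclic group with generator $a$, of order two if $a=a^{-1}$ and infinite otherwise. We denote the resulting graph product by $G$.
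\end{definition}

\begin{theorem}\label{structure}
The natural homomorphism $\bK*G\to\bV$ is an isomorphism. Hence
$$\VC\cong\cC\times\big((\cK/\cC)*G\big).$$
\end{theorem}

\begin{proof}
Consider words $k_0a_1k_1\cdots a_nk_n$, where $k_i\in\bK$ and the $a_i$ are normalized primes. Call such a word \emph{geodesic} if its value in $\bV$ has genus $\sum|a_i|$. Subwords of geodesic words are geodesic. By prime factorization, every element of $\bV$ is the value of a geodesic word, so the homomorphism is onto.

\smallskip\noindent
{\bf Claim 1:} Geodesic words with the same value $x\in\bV$ are equal in $\bK*G$.

We use induction on $|x|$, the case $|x|=0$ being trivial. By Lemma \ref{ends}, both words begin with $k_0=\la(x)$, which we cancel. They then have the forms $aU$ and $bV$, where $a$ and $b$ are normalized primes and $U$ and $V$ are geodesic words of smaller genus. If $a=b$, then $U=V$ in $\bK*G$ by induction. Otherwise, Lemma \ref{exchange} shows that $ab=ba$ and provides a word $T$ such that $bT$ and $aT$ are geodesic, with the same values as $U$ and $V$. By induction and the definition of $G$, we have $aU=abT=baT=bV$ in $\bK*G$.

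\smallskip\noindent
{\bf Claim 2:} Every word is equal in $\bK*G$ to a geodesic word.

By induction on the length, it suffices to treat $aU$, where $a$ is a normalized prime and $U$ is geodesic. If $aU$ is not geodesic, then Proposition \ref{cancel} shows that $U$ has the same value as a geodesic word $a^{-1}T$. By Claim 1, $U=a^{-1}T$ in $\bK*G$, and so $aU=T$.

\smallskip
The only geodesic word with value $1$ is the trivial word, so Claim 2 gives injectivity. The last statement follows from Theorem \ref{retraction}.
\end{proof}

\section{Positive diagrams and applications} \label{section-6}

In this section, we give a criterion for minimality and use it to show that both free factors in Theorem \ref{structure} are infinite. The tool is the equivariant linking number, compare \cite{Schneiderman}.

\begin{lemma}\label{linking}
Let $W$ be a filling of $D_1\cdots D_n=1$, and let $\ga\in\Pi$ be nontrivial. Then the signs of the crossings $c$ of $D_1,\ldots,D_n$ for which $\ga_c$ maps to $\ga$ add up to zero.
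\end{lemma}

\begin{proof}
In the universal cover $\widetilde W$, these are the crossings at which one lift of the knot passes over a particular second lift. The two lifts bound disjoint disks in $\widetilde W\times I$. Push the first disk vertically down into $\widetilde W\times\{0\}$. The intersection number of the disks is zero at the start and at the end. It changes exactly when the first boundary passes through the second at one of the crossings in question, and up to an overall sign it changes by the sign of that crossing.
\end{proof}

\begin{proposition}\label{positive}
If $(F,D)$ is a model in which every crossing is positive, then $|D|$ is the genus of a regular neighborhood of $D$ in $F$.
\end{proposition}

\begin{proof}
Let $(F',D')$ be a minimal model of the same element. Choose a filling of $D(D')^{-1}=1$, and let $P'\le\Pi$ be the image of $\pi_1F'$. A crossing whose loop maps outside $P'$ belongs to $D$ and is therefore positive. By Lemma \ref{linking} there are no such crossings. Hence a regular neighborhood of $D$ lifts diffeomorphically to $F^{P'}$, and $g(F^{P'})\le g(F')=|D|$ by Lemma \ref{genus}. The reverse inequality holds for every diagram.
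\end{proof}

\begin{example}\label{ex-K}
For a model of genus zero, add the signs of the crossings with $\ga_c\ne1$. By Theorem \ref{long-unique} and Lemma \ref{linking}, this defines a homomorphism $\cK\to\ZZ$, and it vanishes on $\cC$. Start with an embedded arc across the annulus, push a finger once around the annulus and across the arc, and make both crossings positive. The homomorphism takes the value $2$ on this model, so $\bK$ is infinite.
\end{example}

\begin{example}\label{ex-G}
For $x$ of positive genus, let $\nu(x)$ be the sum of the signs of the crossings with $\ga_c\notin Z_0\cup Z_1$ in a minimal model. This is well defined for the same reason. It satisfies $\nu(x^{-1})=-\nu(x)$, and $\nu(kxk')=\nu(x)$ for $k,k'\in\cK$.

Start with an embedded arc in a model of genus one. Push $m$ fingers around a meridian of the torus and one around a longitude, each ending across the arc, and make all crossings positive. By Proposition \ref{positive} the resulting element $x_m$ has genus one, so it is prime, and $\nu(x_m)\ge2m$. Its normalization is not equal to its own inverse, and $\nu(x_m)$ is unbounded. Thus $\Gamma$ has infinitely many vertices with infinite cyclic group.
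\end{example}

\begin{corollary}\label{consequences}
\begin{itemize}
\item[(i)] The center of $\VC$ is $\cC$.
\item[(ii)] The group $\VC$ contains a free group of infinite rank.
\item[(iii)] If $x\in\VC$ has finite order, then either $x$ is conjugate to an element of $\cK$ or $x^2\in\cC$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{structure} and Examples \ref{ex-K} and \ref{ex-G}, $\bV$ is a free product of two infinite groups. Such a group has trivial center and contains a free group of infinite rank, which gives (i) and (ii). An element of finite order in a free product is conjugate into a factor. In a graph product, it is conjugate into a direct product of vertex groups \cite{Green}, so in $G$ it has order at most two. This gives (iii).
\end{proof}

\section{Flat virtual knots} \label{section-7}

In this section, we apply the same arguments to diagrams without over- and under-crossing information. These are the virtual strings of Turaev \cite{T-strings}, also called flat virtual knots.

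A closed curve on $\Si$ is \emph{slice} if it is null-homotopic in some compact $3$-manifold with boundary $\Si$. The concordance classes of long flat virtual knots form a group $\cF$, in which an element is trivial if and only if its closure is slice. Turaev's polynomial invariant $u$ is a homomorphism from $\cF$ to $\ZZ[t]$ whose image has infinite rank \cite{T-strings}.

\begin{theorem}\label{flat}
The group $\cF$ is free of countably infinite rank. A basis is obtained by choosing one element from each pair $\{a,a^{-1}\}$ of primes.
\end{theorem}

\begin{proof}
Sections \ref{section-2} to \ref{section-5} apply with null-homotopies in place of slice disks, and with homotopy in place of concordance in a product. Every arc across an annulus is homotopic to an embedded arc, so the analogues of $\cC$ and $\cK$ are trivial. It remains to show that no commutation relations are needed and that no prime has order two.

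Consider the case of Lemma \ref{exchange} in which $\ell$ and $\ell'$ cross. By convexity, the geodesic segment from the initial point to $\ell\cap\ell'$ lies in $R_a\cap R_b$. Sliding an endpoint along a boundary circle does not change the class of a model. So the projection of this segment, made generic, represents $a$ in $F_a$ and represents $b$ in $F_b$, with the same Gauss diagram. Hence $a=b$ in all cases, and the proof of Theorem \ref{structure} shows that $\cF$ is the free product of the vertex groups.

Now suppose that a prime satisfies $a=a^{-1}$, and let $(F,D)$ be a minimal model. Theorem \ref{long-unique} gives an orientation-reversing diffeomorphism $h$ of $F$ that exchanges the boundary circles and takes $D$ to its reverse, up to homotopy. From now on, homotopies and isotopies may rotate the boundary.

By minimality, $D$ cannot be homotoped off any essential simple closed curve. So it cuts $F$ into disks, and for each $m$ only finitely many isotopy classes of curves have geometric intersection number at most $m$ with $D$. These classes are permuted by $h$, and for large $m$ they fill $F$. Thus the mapping class of $h$ has finite order. By Nielsen realization \cite{Kerckhoff}, we may take $h$ to be an isometry of a hyperbolic metric with geodesic boundary.

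Represent $D$ by the unique geodesic $\delta\colon[-1,1]\to F$ in its homotopy class that is perpendicular to the boundary. Then $h\delta(s)=\delta(-s)$. The orientation-preserving isometry $h^2$ fixes $\delta$ pointwise, so $h^2=1$. The quotient
$$W=(F\times[-1,1])\,/\,(y,t)\sim(h(y),-t)$$
is an oriented $3$-manifold, whose boundary is $F$ with an annulus joining its two boundary circles. The map $(s,t)\mapsto(\delta(s),t)$ descends to the quotient of $[-1,1]^2$ by $(s,t)\sim(-s,-t)$. This quotient is a disk, and its boundary maps to the closure of $\delta$. So $a=1$, a contradiction.

Therefore $\cF$ is free on the stated basis. It is countable, and Turaev's invariant shows that its rank is infinite.
\end{proof}

\subsection*{Concluding Remarks}

Theorem \ref{structure} does not determine the groups $\cC$ and $\cK$, and it leaves the graph $\Gamma$ to be identified. We do not know whether $\Gamma$ has any edges, or any vertices with group $\ZZ/2$. If it has neither, then $G$ is free, as it is in the flat case. It would be useful to have lower bounds on the concordance genus beyond Proposition \ref{positive}, and the twisted Alexander invariants of \cite{BDGGHN} are a natural place to look. Finally, our arguments depend on the fact that a disk or annulus lifts to the relevant cover. Surfaces of higher genus need not lift, and we do not know whether the virtual and classical slice genera of a classical knot always agree.

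\end{document}
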